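\documentclass[11pt]{article}
\usepackage{theorem,latexsym,amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\theoremheaderfont{\bf}
\theorembodyfont{\sl}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
{\theorembodyfont{\rm}\newtheorem{defi}[theo]{Definition}}
{\theorembodyfont{\rm}\newtheorem{exa}[theo]{Example}}
{\theorembodyfont{\rm}\newtheorem{rem}[theo]{Remark}}
\newenvironment{proof}{{\sc Proof:}}{\mbox{}\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}
\newcommand{\F}{{\mathbb F}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Eq}{\mathrm{Eq}}
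\newcommand{\eps}{\varepsilon}

\title{Weighted Tail-Biting Trellises: Characteristic Generators\\ and the Tightness of the Cut-Set Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\noindent{\bf Abstract:}
Let $R$ be the largest number of states in the minimal conventional trellises of the cyclic shifts of a linear code of length~$n$.
Every tail-biting trellis of the code needs $\sqrt R$ states at some time, and for some codes it needs $R/2$.
We show that the square-root bound is tight for every code, up to a factor $\exp O(\sqrt{\log R\log n}+\log n)$, once the edges carry weights that may cancel.
For arbitrarily good approximations $4\sqrt{nR}$ states suffice.
The result extends to all state profiles allowed by the cut-set bound and to all stabilizer states, whose bond dimension as periodic matrix product states is thereby determined up to the same factors.
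Finally, we prove that for weighted realizations of codes and stabilizer states the cut-set bound is asymptotically tight on every outerplanar graph.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Much of the interest in tail-biting trellises goes back to the cut-set bound of Wiberg/Loeliger/Koetter \cite{WLK95}; see also~\cite{Fo01}.
It says that the states along a cut of a graph must jointly be able to carry the dependence between the two sides.
On a cycle-free graph the bound is attained for every linear code.
A circular time axis has to be cut twice, and so the bound leaves room for a trellis with only the square root of the conventional number of states.
Calderbank/Forney/Vardy~\cite{CFV99} realized this saving for the Golay code, with $16$ states in place of~$256$.
The natural question is how far this goes for other codes.

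For linear trellises the possibilities were described by Koetter/Vardy~\cite{KoVa03}.
A code of length~$n$ and dimension~$k$ has $n$ characteristic generators, and each minimal linear trellis is a product built from $k$ linearly independent ones.
Gluesing-Luerssen/Weaver~\cite{GLW11a,GLW11b} showed that the independence of a selection can depend on the choice of the generators, and they clarified its behavior under dualization.
Linear trellises generally miss the square-root bound, see for instance~\cite{ShBe00}.
Nonlinear trellises do not repair this: for interleaved parity-check codes they save at most a factor~$2$ (Example~\ref{E-signs}).

A wider class of realizations is given by normal factor graphs~\cite{AlMa11,FoVo11}.
Here the local constraints are replaced by complex-valued functions, and a code is represented by its indicator function.
On a cycle one obtains trellises with weighted edges.
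In physics they are called matrix product states with periodic boundary conditions, the number of states is the bond dimension, and the counterparts of linear codes are the stabilizer states.
The square-root bound remains valid~\cite{CLVW20}.
It is known to be asymptotically tight for repetition codes over growing alphabets, by work of Strassen~\cite{St87} for $n=3$ and of Vrana/Christandl~\cite{VrCh17} for general~$n$; see also~\cite{AES17,CLVW20,CGZ26}.
The Fourier transform carries this over to single parity-check codes.
Direct sums of repetition codes of length two are covered by the routing theorem of Okamura/Seymour~\cite{OkSe81}, and stabilizer states of three parties reduce to these cases~\cite{BFG06}.
To our knowledge no such result was available for general codes.

In this paper we will show that for weighted trellises the cut-set bound is tight for all linear codes and all stabilizer states.
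We first drop the independence requirement of the Koetter/Vardy construction.
Any selection of characteristic generators, of any size, turns out to express the code as a sum of some number~$N$ of small weighted trellises.
If each summand is charged with $\sqrt N$ times its size, the best selections meet the cut-set bound exactly (Corollary~\ref{C-code}).
A different argument gives the same exact statement for stabilizer states (Theorem~\ref{T-stab}).
The known construction for repetition codes lets us form the sum at about that cost, and this yields the main result on trellises (Theorem~\ref{T-main}).
It holds for each individual code, with explicit constants.
Thereafter we will turn to graphs whose cycles share edges, and prove that the cut-set bound describes the asymptotic state complexities on every outerplanar graph (Theorem~\ref{T-outer}).
That proof eliminates one node at a time and uses a separation lemma from the recent work~\cite{OAI26} on matrix multiplication.
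All results concern numbers of states; we make no claim about decoding time.
Some open problems are collected at the end.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $n\geq3$ and $\cI=\{0,\ldots,n-1\}$, with indices taken modulo~$n$.
We write $[a,b]=\{a,a+1,\ldots,b\}$, read cyclically, and $(a,b]=[a,b]\setminus\{a\}$, $[a,b)=[a,b]\setminus\{b\}$.
The elements of~$\cI$ serve both as coordinates and as times, where time~$i$ lies between the coordinates $i-1$ and~$i$.
Thus the coordinates are the nodes and the times are the edges of an $n$-cycle, in which $(a,b]$ and $(b,a]$ are the two paths joining $a\neq b$.

We consider nonzero functions $f:\Sigma_0\times\ldots\times\Sigma_{n-1}\to\C$, where the $\Sigma_a$ are finite alphabets.
For $J\subseteq\cI$ let $R(J)$ be the rank of~$f$ as a matrix whose rows are indexed by the symbols in~$J$ and whose columns are indexed by the others.
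Put $R(i,j)=R([i,j))$ and $R=\max_{i\neq j}R(i,j)$.
For the indicator function $\one_\cC$ of a linear code this matrix consists of disjoint all-one blocks, and
\begin{equation}\label{e-Rcode}
  R(J)=|\cC|\big/\big(|\cC_J|\,|\cC_{\cI\setminus J}|\big),
\end{equation}
where $\cC_J$ is the subcode supported in~$J$.
Hence $R(i,j)$ is the number of states at time~$j$ in the minimal conventional trellis that starts at time~$i$.

\begin{defi}\label{D-trellis}
(a) A {\sl weighted (tail-biting) trellis\/} consists of nonempty finite vertex sets~$V_i$ and matrices $A_i(c)\in\C^{V_i\times V_{i+1}}$ for $i\in\cI$, $c\in\Sigma_i$.
It {\sl represents\/} the function
\[
  f(c_0,\ldots,c_{n-1})=\tr\big(A_0(c_0)\cdots A_{n-1}(c_{n-1})\big).
\]
(b) Let $D_0,\ldots,D_{n-1}$ be real numbers.
We say that $f$ {\sl splits along\/} $(D_i)$ if, for some~$N$, it is a sum of~$N$ functions represented by weighted trellises with $\sqrt N\,|V_i|\leq D_i$ for all~$i$.
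\\
(c) A {\sl profile\/} is a vector $(s_i)_{i\in\cI}$ such that the numbers $2s_i$ are nonnegative integers of equal parity.
\end{defi}

The $(v,w)$-entry of $A_i(c)$ is the weight of an edge from~$v$ to~$w$ with label~$c$.
If all weights are $0$ or~$1$, we have an ordinary trellis, and $f$ counts the cycles with a given label sequence.
By summing over the vertices at times~$i$ and~$j$ last, one sees that $R(i,j)\leq|V_i|\,|V_j|$.
Since rank is subadditive, any function that splits along $(D_i)$ satisfies the {\sl cut-set bound}
\begin{equation}\label{e-cut}
   D_iD_j\geq R(i,j)\quad\text{for all }i\neq j.
\end{equation}
In particular, $\max|V_i|\geq\sqrt R$ for every trellis of~$f$.
This is the {\sl square-root bound}.
Rank being lower semicontinuous, it also applies to all sufficiently good approximations of~$f$.

Next we recall stabilizer states.
Let $p$ be a prime, $\zeta$ a primitive $p$-th root of unity, $\Sigma_a=\F_p^{m_a}$ with $m_a\geq0$, and $H_a=\C^{\Sigma_a}$.
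To $(x,z)\in P_a:=\Sigma_a\times\Sigma_a$ belongs the unitary operator $W_a(x,z)$ on~$H_a$ that maps the basis vector $e_c$ to $\zeta^{z\cdot c}e_{c+x}$, rescaled such that $W_a(x,z)^p=1$.
It is traceless unless $(x,z)=0$.
For $g,h\in P_a$ the product $W_a(g)W_a(h)$ is a scalar multiple of $W_a(g+h)$ and equals $\zeta^{\omega_a(g,h)}W_a(h)W_a(g)$, where $\omega_a$ is a symplectic form on~$P_a$.
For $g,h\in\bigoplus_aP_a$ we write $W(g)=\bigotimes_aW_a(g_a)$ and $\omega_a(g,h)=\omega_a(g_a,h_a)$.

\begin{defi}\label{D-stab}
A nonzero function $\psi\in\bigotimes_aH_a$ is a {\sl stabilizer state\/} if it is an eigenvector of all $W(g)$, $g\in S$, where $S\subseteq\bigoplus_aP_a$ is a subspace of dimension $\sum_am_a$ on which $\sum_a\omega_a$ vanishes.
\end{defi}

If $\cC$ is a linear code over a finite field of characteristic~$p$, we regard it as $\F_p$-linear, and then $\one_\cC$ is a stabilizer state with $S=\cC\times\cC^\perp$.
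For every stabilizer state one has, see for instance~\cite{FCYBC04},
\begin{equation}\label{e-r}
  R(J)=p^{r(J)},\quad\text{where }r(J)=\sum_{a\in J}m_a-\dim S_J,
\end{equation}
and $S_J$ consists of the elements of~$S$ supported in~$J$.
Indeed, $\psi\psi^*$ is proportional to the sum of the suitably rescaled $W(g)$, $g\in S$, and tracing out the complement of~$J$ leaves the sum over~$S_J$, a multiple of a projection of rank $p^{r(J)}$.
In particular, $r(J)=r(\cI\setminus J)$.

Finally, we need the theorem of Okamura/Seymour~\cite{OkSe81}.
Consider a planar graph with nonnegative integer edge capacities and nonnegative integer demands between nodes of the outer face.
If for every set of nodes the capacity of its boundary minus the demand across it is even and nonnegative, then all demands can be routed simultaneously by integral flows.

\begin{lemma}\label{L-route}
Let $(s_i)$ be a profile and let $\mu(a,b)=\mu(b,a)$, $a\neq b$, be nonnegative integers.
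Suppose that for all $i\neq j$ the number $\sum_{a\in[i,j),\,b\notin[i,j)}\mu(a,b)$ is even and at most $2s_i+2s_j$.
Then there are nonnegative integers $\varphi(a,b)$ with $\varphi(a,b)+\varphi(b,a)=\mu(a,b)$ such that
\\
(a) $\ell_i:=\sum_{a,b:\;i\in(a,b]}\varphi(a,b)\leq2s_i$ for all $i\in\cI$;
\\
(b) if $\varphi(a,b)$ and $\varphi(a',b')$ are positive and $(a,b]\cup(a',b']=\cI$, then $(a',b')=(b,a)$.
\end{lemma}

\begin{proof}
Give edge~$i$ of the $n$-cycle the capacity~$2s_i$.
A proper set of nodes is a union of maximal intervals.
Its capacity is the sum of their capacities, and its demand is at most the sum of their demands and has the same parity.
All these sums are even, so the theorem above yields~(a).
Among all solutions choose one that minimizes $\sum_i\ell_i$.
In the situation of~(b), move one unit from each of the two paths to its complement.
This lowers $\ell_i$ by~$2$ on $(a,b]\cap(a',b']$ and does not change it elsewhere.
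Hence the two paths are disjoint, and thus complementary.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Arbitrary Selections of Characteristic Generators}\label{S-codes}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We begin with linear codes, for which the construction is completely explicit.
In this section $\cC\subseteq\F_q^n$ has dimension~$k$ and no coordinate that is identically zero.
The interval $(a,b]$ is a {\sl span\/} of a word if the word is nonzero at~$a$ and~$b$ and vanishes outside the {\sl closed span\/} $[a,b]$.

We use the following facts from~\cite{KoVa03}, in the form given in \cite[Sec.~3]{GLW11a}.
There exist {\sl characteristic generators\/} $x_1,\ldots,x_n\in\cC$ with spans $(a_l,b_l]$ such that the $a_l$ are distinct and the $b_l$ are distinct.
For each time~$i$ exactly~$k$ spans do not contain~$i$, and the corresponding generators form a minimal-span basis of~$\cC$ for the time axis starting at~$i$.
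In particular, the subcodes supported in $[i,j)$ and $[j,i)$ are spanned by members of this basis.
By~\eqref{e-Rcode}, $\log_qR(i,j)$ is therefore the number of spans containing~$j$ but not~$i$.
Adding the same identity with $i$ and~$j$ interchanged gives
\begin{equation}\label{e-chords}
  2\log_qR(i,j)=\big|\{l\mid\text{exactly one of }a_l,\,b_l\text{ lies in }[i,j)\}\big|.
\end{equation}

\begin{theo}\label{T-select}
Let $\cA\subseteq\{1,\ldots,n\}$ be arbitrary and put $\cL_i=\{l\in\cA\mid i\in(a_l,b_l]\}$.
Then $\one_\cC$ splits along the numbers $D_i=q^{\,|\cL_i|+(k-|\cA|)/2}$.
\end{theo}

If $\cA$ selects $k$ independent generators, the $D_i$ are the vertex counts of the Koetter/Vardy trellis.

\begin{proof}
Let $\cC'$ be spanned by the selected generators and let $U=\{\alpha\in\F_q^\cA\mid\sum_l\alpha_lx_l=0\}$.
Put $u=\dim U$. Then $\cC'$ has codimension $k-|\cA|+u$ in~$\cC$.

Let $\pi_i$ be the projection of $\F_q^\cA$ onto $V_i:=\F_q^{\cL_i}$.
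The product trellis~$T$ has at coordinate~$i$ the edges $(\pi_i\alpha,\sum_l\alpha_lx_{l,i},\pi_{i+1}\alpha)$, $\alpha\in\F_q^\cA$.
Such an edge depends only on the $\alpha_l$ with $i\in[a_l,b_l]$.
It also determines them, because at most one generator has $a_l=b_l=i$.
Hence the cycles of~$T$ correspond bijectively to the vectors~$\alpha$.

The generators outside~$\cL_i$ are linearly independent, and so $\pi_i$ is injective on~$U$.
Thus $U$ acts on~$T$ by translations, preserving the labels and acting freely on each~$V_i$.
Choose complements $V_i=V_i'\oplus\pi_iU$.
For each edge of~$T$ of the form $(v,c,w+\pi_{i+1}\beta)$ with $v\in V_i'$, $w\in V'_{i+1}$, $\beta\in U$, draw an edge from~$v$ to~$w$ with label~$c$ and {\sl voltage\/}~$\beta$.
In the resulting trellis~$T'$ the cycles of total voltage zero correspond to the cycles of~$T$ that start in~$V_0'$.
These represent the $U$-orbits of cycles of~$T$, that is, the words of~$\cC'$.

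For a character~$\chi$ of~$U$ give each edge of~$T'$ the weight $\chi(\beta)$, adding up the weights of parallel edges with equal labels, and let $f_\chi$ be the represented function.
Orthogonality of characters yields $\one_{\cC'}=q^{-u}\sum_\chi f_\chi$.
With $z$ running through coset representatives of $\cC/\cC'$ we obtain
\[
   \one_\cC(c)=q^{-u}\sum_z\sum_\chi f_\chi(c-z).
\]
There are $N=q^{k-|\cA|+2u}$ terms, and each is represented on the vertex sets~$V_i'$.
Since $|V_i'|=q^{|\cL_i|-u}$, we have $\sqrt N\,|V_i'|=D_i$.
\end{proof}

\begin{exa}
The code $\{0000,1100,0111,1011\}$ is used in~\cite{GLW11a} to show that independence depends on the choice of generators.
The word $1011$ may be taken for both characteristic spans $(2,0]$ and $(3,2]$, and then these two spans do not yield a trellis of the code.
The proof above gives $N=4$ summands with vertex counts $(2,1,1,1)$.
Multiplied by~$\sqrt N$ this is $(4,2,2,2)$, just as for the independent choice $1011,\,0111$.
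\end{exa}

As no condition on~$\cA$ is left, finding the best selection is a routing problem.

\begin{cor}\label{C-code}
Let $(s_i)$ be a profile. Then $\one_\cC$ splits along $(q^{s_i})$ if and only if these numbers satisfy the cut-set bound~\eqref{e-cut}.
\end{cor}

\begin{proof}
Only sufficiency needs proof.
By~\eqref{e-chords} we may apply Lemma~\ref{L-route} with one unit of demand between $a_l$ and~$b_l$ for each~$l$ with $a_l\neq b_l$.
Let $\cA$ consist of those~$l$ whose unit is routed along $(a_l,b_l]$ and of those with $a_l=b_l$.
The other units use the complement of their span.
Exactly $k-(|\cA|-|\cL_i|)$ of them pass through~$i$, and so $2|\cL_i|+k-|\cA|=\ell_i\leq2s_i$.
Now apply Theorem~\ref{T-select}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stabilizer States}\label{S-stab}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we extend Corollary~\ref{C-code} to all stabilizer states.
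This also covers codes with zero coordinates and with arbitrary sections.

\begin{theo}\label{T-stab}
Let $\psi$ be a stabilizer state and $(s_i)$ a profile.
Then $\psi$ splits along $(p^{s_i})$ if and only if $s_i+s_j\geq r([i,j))$ for all $i\neq j$.
\end{theo}

The generators will be taken from the granules of~$S$ in the sense of Forney/Trott~\cite{FT93}; on a linear time axis this is the clipped gauge of~\cite{NRVH17}.
The summands will come from the blocks of an algebra attached to each time, an idea familiar from the work of Bravyi/Vyalyi~\cite{BrVy05} on commuting Hamiltonians.

\begin{proof}
Necessity is~\eqref{e-cut}. We prove sufficiency in several steps.

\smallskip\noindent
1) {\sl Demands.}
For $a\neq b$ put $S^\circ_{a,b}=S_{(a,b]}+S_{[a,b)}$ and $\mu(a,b)=\dim S_{[a,b]}-\dim S^\circ_{a,b}$.
For integers $i\leq j\leq i+n$ let $r(i,j)$ be the value of~$r$ on $\{i,\ldots,j-1\}$, so that $r(i,i)=r(i,i+n)=0$.
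By~\eqref{e-r} we have for $a<b<a+n$
\[
   \mu(a,b)=r(a,b)+r(a+1,b+1)-r(a+1,b)-r(a,b+1).
\]
Passing to complements shows $\mu(a,b)=\mu(b,a)$.
Summation over $i\leq a<j\leq b<i+n$ telescopes to
\begin{equation}\label{e-tele}
   \sum_{a\in[i,j),\,b\notin[i,j)}\mu(a,b)=2r(i,j).
\end{equation}
Hence Lemma~\ref{L-route} provides numbers $\varphi(a,b)$ and $\ell_i\leq2s_i$.

\smallskip\noindent
2) {\sl Generators.}
For each unordered pair $\{a,b\}$ choose $\varphi(a,b)$ elements $g\in S_{[a,b]}$ that are independent modulo $S^\circ_{a,b}$, and assign the span $(a,b]$ to them.
The $h\in S_{[b,a]}$ with $\omega_a(g,h)=0$ for all these~$g$ form a subspace of codimension at most $\varphi(a,b)$.
It therefore contains $\varphi(b,a)$ elements that are independent modulo $S^\circ_{b,a}$, and to these we assign the span $(b,a]$.
Such $g$ and~$h$ overlap only in $a$ and~$b$, so $\omega_b(g,h)=0$ as well.
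Finally, add a basis of each $S_{\{a\}}$, with the empty span $(a,a]$.

Let $\cG$ be the resulting list and $(a_g,b_g]$ the span of~$g\in\cG$. Put
\[
  \cL_i=\{g\in\cG\mid i\in(a_g,b_g]\},\qquad\cE_a=\{g\in\cG\mid a\in[a_g,b_g]\}.
\]
Then $|\cL_i|=\ell_i$.
The sets $\cE_a\setminus\cL_a$ and $\cE_a\setminus\cL_{a+1}$ consist of the generators starting and ending at~$a$, respectively.
By~\eqref{e-tele} and~\eqref{e-r} their sizes add up to $2r(\{a\})+2\dim S_{\{a\}}=2m_a$. Thus
\begin{equation}\label{e-count}
   |\cE_a|=m_a+(\ell_a+\ell_{a+1})/2.
\end{equation}
Moreover,
\begin{equation}\label{e-indep}
   \text{the components $g_b$ of the generators ending at~$b$ are linearly independent.}
\end{equation}
Indeed, suppose a nontrivial combination vanishes at~$b$, and let $[a,b]$ be the longest closed span involved. Clearly $a\neq b$.
The combination lies in $S_{[a,b)}$ and its shorter terms lie in $S_{(a,b]}$.
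So the terms with span $(a,b]$ add up to an element of $S^\circ_{a,b}$, contrary to their choice.

\smallskip\noindent
3) {\sl Commutation.}
For $g,h\in\cL_i$ define $\beta_i(g,h)=\sum_j\omega_j(g,h)$, where $j$ runs through $[a_g,i)\cap[a_h,i)$.
Put $\beta_i(g,h)=0$ if $g$ or~$h$ is not in~$\cL_i$.
We claim that
\begin{equation}\label{e-beta}
   \beta_a(g,h)+\omega_a(g,h)=\beta_{a+1}(g,h)\quad\text{for }g,h\in\cE_a.
\end{equation}
This is clear if $g,h\in\cL_{a+1}$.
Otherwise one of them, say~$g$, ends at~$a$, and we must show that the left side is zero.
It differs from $\sum_{j\in\cI}\omega_j(g,h)=0$ only by the terms with $j\in[a_g,a)\cap(a,b_h]$.
If such a~$j$ exists, then the spans of $g$ and~$h$ contain $(j,a]$ and $(a,j]$, respectively, and so cover~$\cI$.
By Lemma~\ref{L-route}(b) they are complementary, and then all $\omega_j(g,h)$ vanish by step~2.
This proves~\eqref{e-beta}.

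Fix an ordering of~$\cG$, to be used in all products below.
Consider the twisted group algebra of $\F_p^{\cL_i}$ with unitary generators $Y_g$, $g\in\cL_i$, and relations $Y_g^p=1$, $Y_gY_h=\zeta^{\beta_i(g,h)}Y_hY_g$.
The monomials $Y^x=\prod_gY_g^{x_g}$ form a basis.
Let $\rho_i$ be the dimension of the radical of the alternating form~$\beta_i$ on $\F_p^{\cL_i}$.
A symplectic basis modulo the radical shows that the algebra is a direct sum of $p^{\rho_i}$ full matrix algebras of size
\[
   d_i=p^{(\ell_i-\rho_i)/2}.
\]
Denote by $Y^x_{i,\alpha}$ the unitary $d_i\times d_i$ matrix of~$Y^x$ in the block~$\alpha$.
The regular representation contains each block equally often, and in it $Y^x$ is traceless for $x\neq0$. Hence
\begin{equation}\label{e-trace}
   \sum_\alpha\tr Y^x_{i,\alpha}=0\ \text{ for }x\neq0,\qquad\sum_\alpha\tr Y^0_{i,\alpha}=p^{\rho_i}d_i.
\end{equation}

\smallskip\noindent
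4) {\sl Local projections.}
For $g\in\cG$ let $U_{g,a}=W_a(g_a)$, except that the factor at $a=a_g$ is multiplied by a $p$-th root of unity such that $U_g=\bigotimes_aU_{g,a}$ fixes~$\psi$.
For $x\in\F_p^{\cE_a}$ write $U_a^x=\prod_gU_{g,a}^{x_g}$.
Given blocks $\alpha$ at time~$a$ and $\alpha'$ at time $a+1$, define
\[
  Q_a^{\alpha,\alpha'}=p^{-|\cE_a|}\sum_{x\in\F_p^{\cE_a}}Y^{x|\cL_a}_{a,\alpha}\otimes U_a^x\otimes\overline{Y^{x|\cL_{a+1}}_{a+1,\alpha'}}
  \qquad\text{on }\C^{d_a}\otimes H_a\otimes\C^{d_{a+1}},
\]
where $x|\cL$ is the restriction of~$x$ and the bar denotes complex conjugation.
By~\eqref{e-beta} the terms belonging to the unit vectors~$x$ commute.
They are unitary with $p$-th power~$1$, and the other terms are products of their powers.
So $Q_a^{\alpha,\alpha'}$ is the orthogonal projection onto their common fixed space.

Fix~$\alpha$ and compute $\sum_{\alpha'}\tr Q_a^{\alpha,\alpha'}$.
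By~\eqref{e-trace} only those~$x$ contribute that are supported on generators ending at~$a$.
For them $U_a^x$ is traceless unless $x=0$, due to~\eqref{e-indep}.
With~\eqref{e-count} we arrive at
\[
  \sum_{\alpha'}\operatorname{rk}Q_a^{\alpha,\alpha'}=p^{-|\cE_a|}\,d_a\,p^{m_a}\,p^{\rho_{a+1}}d_{a+1}=p^{(\rho_{a+1}-\rho_a)/2}.
\]
The left side is an integer, whence $\rho_{a+1}\geq\rho_a$.
As the time axis is circular, all $\rho_a$ have a common value~$\rho$, and the sum equals~$1$.
Thus for each~$\alpha$ exactly one $Q_a^{\alpha,\alpha'}$ is nonzero, and it has rank one.

\smallskip\noindent
5) {\sl Closing the cycle.}
By step~4 there are at most $p^\rho$ sequences $\boldsymbol\alpha=(\alpha_a)_{a\in\cI}$ for which all $Q_a^{\alpha_a,\alpha_{a+1}}$ are nonzero.
For such a sequence write $Q_a^{\alpha_a,\alpha_{a+1}}=\xi_a\xi_a^*$.
Read as families of $d_a\times d_{a+1}$ matrices, the vectors $\xi_a$ form a weighted trellis.
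It represents $f_{\boldsymbol\alpha}=\Gamma(\bigotimes_a\xi_a)$, where $\Gamma$ contracts, for each~$i$, the two factors $\C^{d_i}$ with the standard bilinear form.
Therefore
\[
   Z:=\sum_{\boldsymbol\alpha}f_{\boldsymbol\alpha}f_{\boldsymbol\alpha}^*
     =\sum_{\alpha_0,\ldots,\alpha_{n-1}}\Gamma\Big(\bigotimes_aQ_a^{\alpha_a,\alpha_{a+1}}\Big)\Gamma^*,
\]
where the last sum runs over all sequences of blocks.
Expand each $Q_a$, with summation variable~$x^{(a)}$.
Contraction turns $\overline Y\otimes Y'$ into $\tr(Y^*Y')$.
By~\eqref{e-trace} the sum over~$\alpha_i$ thus gives $p^\rho d_i$ if $x^{(i-1)}$ and $x^{(i)}$ agree on~$\cL_i$, and zero otherwise.
The surviving families $(x^{(a)})$ are precisely the restrictions of the vectors $x\in\F_p^\cG$.
Hence $Z$ is a positive multiple of $\sum_x\prod_gU_g^{x_g}$, and $Z\psi$ is a positive multiple of~$\psi$.
It follows that $\psi$ is a linear combination of the $f_{\boldsymbol\alpha}$.
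The coefficients can be absorbed into the weights, and $p^{\rho/2}d_i=p^{\ell_i/2}\leq p^{s_i}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Square-Root Bound}\label{S-sqrt}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The disjoint union of $N$ trellises represents their sum with $N$ times as many vertices.
On a circular time axis a factor of about $\sqrt N$ is enough.
This is the known statement about repetition codes mentioned in the introduction.
Part~(a) below rests on the constructions of Behrend~\cite{Be46} and Ruzsa/Szemer\'edi~\cite{RuSz78}, see \cite[Sec.~3]{AES17}, and part~(b) on the degenerations in~\cite{St87,VrCh17,CGZ26}.
We give a proof in order to have explicit constants. Put
\[
   \Phi(n,N)=64\,n^2\exp\big(2\sqrt{\ln N\cdot\ln(8n)}\big).
\]

\begin{prop}\label{P-sum}
Let $f$ be the sum of $N$ functions, each represented on the vertex sets~$V_i$.
\\
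(a) $f$ has a weighted trellis with at most $\Phi(n,N)\sqrt N\,|V_i|$ vertices at time~$i$.
\\
(b) $f$ is a limit of functions having weighted trellises with at most $4\sqrt{nN}\,|V_i|$ vertices at time~$i$.
\end{prop}

\begin{proof}
Let $d,M$ be positive integers with $n^dM^{2d}\geq N$.
After adding zero summands we may index the given trellises $(A^t_i(c))$ by the pairs $t=(y,z)$ with $y\in\{0,\ldots,nM-1\}^d$ and $z\in\{0,\ldots,M-1\}^d$.
Define $\lambda_0(t)=z$ and $\lambda_i(t)=y+iz$ for $1\leq i\leq n-1$.
Each $\lambda_i$ takes at most $(2nM)^d$ values. Put
\[
  e_0(t)=(n+1)|z|^2+2\langle z,y\rangle,\qquad e_{n-1}(t)=|z|^2-2\langle z,y+nz\rangle,
\]
and $e_i(t)=|z|^2$ for the remaining~$i$.
Call a sequence $t_i=(y_i,z_i)$, $i\in\cI$, compatible if $\lambda_i(t_{i-1})=\lambda_i(t_i)$ for all~$i$.
In this case $z_{n-1}=z_0$ and $y_{n-1}+nz_{n-1}=y_0+\sum_iz_i$, and therefore
\[
   \sum_ie_i(t_i)=\sum_i|z_i-z_0|^2.
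\]
This is nonnegative, and it vanishes exactly if all $t_i$ coincide.
Let $E_i^t$ be the matrix unit with row $\lambda_i(t)$ and column $\lambda_{i+1}(t)$.
For $\eps\neq0$ the matrices $\sum_t\eps^{e_i(t)}E_i^t\otimes A_i^t(c)$ represent
\[
   \sum_{(t_i)\text{ compatible}}\eps^{\sum_ie_i(t_i)}\,\tr\prod_iA_i^{t_i}(c_i),
\]
a polynomial in~$\eps$ with constant term~$f$.

(b) If $N<n$, use the disjoint union.
Otherwise take $d=1$ and $M=\lceil\sqrt{N/n}\,\rceil$, so that $2nM\leq4\sqrt{nN}$, and let $\eps\to0$.

(a) Instead of using~$\eps$, attach a counter to the vertices.
It equals~$0$ at time~$0$, and the term~$t$ at coordinate~$i$ adds $e_i(t)$ to it.
Then only the constant sequences give rise to cycles, and the trellis represents~$f$.
All partial sums are integers in $[0,4ndM^2)$.
Take $M=\lceil N^{1/(2d)}\rceil\leq2N^{1/(2d)}$.
The number of vertices is multiplied by at most
\[
   (2nM)^d\cdot4ndM^2\leq\sqrt N\,(4n)^d\,16nd\,N^{1/d}\leq\sqrt N\,(8n)^{d+1}N^{1/d}.
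\]
For $d=\max\{1,\lceil\sqrt{\ln N/\ln(8n)}\,\rceil\}$ this is at most $\sqrt N\,\Phi(n,N)$.
\end{proof}

Now we can state the main result on trellises.

\begin{theo}\label{T-main}
Let $\psi$ be a stabilizer state, for instance the indicator function of a linear code.
Let $(s_i)$ be a profile with $p^{s_i+s_j}\geq R(i,j)$ for all $i\neq j$, and put $s=\min_is_i$.
\\
(a) $\psi$ has a weighted trellis with $|V_i|\leq\Phi(n,p^{2s})\,p^{s_i}$ for all~$i$.
\\
(b) $\psi$ is a limit of functions having weighted trellises with $|V_i|\leq4\sqrt n\,p^{s_i}$ for all~$i$.
\\
In particular, let $D$ be the least value of $\max_i|V_i|$ for which $\psi$ can be represented, and $\underline D$ the least value for which it can be approximated arbitrarily well. Then
\[
   \sqrt R\leq\underline D\leq4\sqrt{nR}\qquad\text{and}\qquad\sqrt R\leq D\leq\Phi(n,R)\sqrt R.
\]
Thus $D=R^{1/2+o(1)}$ whenever $\log n=o(\log R)$.
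\end{theo}

\begin{proof}
By Theorem~\ref{T-stab}, $\psi$ splits along $(p^{s_i})$, and necessarily $N\leq p^{2s}$.
After adding isolated vertices the summands have the same vertex sets, and Proposition~\ref{P-sum} applies.
For the last statements take $s_i=\frac12\log_pR$ for all~$i$.
\end{proof}

Arbitrary real numbers $D_i\geq1$ satisfying~\eqref{e-cut} can be rounded up to powers of~$p$, so the restriction to profiles costs at most a factor~$p$.

\begin{exa}\label{E-cyclic}
In a cyclic $[n,k]$ code over~$\F_q$ every span has at least $n-k$ elements.
A linear trellis is a product of elementary ones \cite[Thm.~4.2]{KoVa03} and therefore has at least $q^{k(n-k)/n}$ vertices at some time.
For fixed~$q$, Theorem~\ref{T-main} gives $q^{\min\{k,n-k\}/2+O(\sqrt{n\log n})}$.
This is an exponential improvement for long cyclic codes of any fixed rate in $(0,1)$ other than~$1/2$.
\end{exa}

The next example shows that neither the cancellation of weights nor the hypothesis on~$\psi$ can be dropped.

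\begin{exa}\label{E-signs}
(a) Let $\cC$ be the binary code whose words consist of $m$ consecutive blocks in $\F_2^m$ with sum zero.
Then $n=m^2$ and $R=2^m$, so $D=2^{m/2+O(\sqrt{m\log m})}$.
Consider a trellis with nonnegative weights that represents a function with support~$\cC$.
Cycles of positive weight for two different codewords cannot share their vertices at all $m$ block boundaries, for exchanging a single differing block would produce a word outside~$\cC$.
Since $|\cC|=2^{m(m-1)}$, some vertex set has at least $2^{m-1}=R/2$ elements.
\\
(b) Every function of $n$ bits has $R\leq2^{n/2}$.
Trellises with at most $D$ vertices per time have at most $2nD^2$ parameters, so a generic function needs $D\geq2^{n/2}/\sqrt{2n}\geq R/\sqrt{2n}$.
\end{exa}

For binary codes one can avoid weights altogether by counting cycles modulo~$2$.

\begin{cor}\label{C-parity}
For every binary linear code without zero coordinates there is an ordinary tail-biting trellis with at most $(1+\log_2R)\,\Phi(n,R)\sqrt R$ vertices per time in which the codewords are exactly the label sequences of an odd number of cycles.
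\end{cor}

\begin{proof}
Use the selection of Corollary~\ref{C-code} for $s_i=\frac12\log_2R$, and identify $U$ with $\{0,1\}^u$ in the proof of Theorem~\ref{T-select}.
Replace the $2^u$ characters by the maps $\beta\mapsto\prod_j(1+\eps t_j)^{\beta_j}\in\F_2[\eps]$, where $t\in\F_2^u$, and multiply the weights at coordinate~$0$ by $\prod_j(1+\eps t_j)$.
Consider a cycle whose voltages add up to~$\gamma$ over the integers.
Summed over~$t$, its weight is $\prod_j\big(1+(1+\eps)^{\gamma_j+1}\big)$, and the coefficient of~$\eps^u$ is~$1$ exactly if all $\gamma_j$ are even.
So $\one_\cC$ is the coefficient of~$\eps^u$ in a sum of $N\leq R$ trellises over $\F_2[\eps]$.
The proof of Proposition~\ref{P-sum}(a) is valid over any commutative ring.
A further counter with $u+1\leq1+\log_2R$ values, recording the degree in~$\eps$ accumulated since time~$0$, extracts this coefficient.
The resulting weights lie in~$\F_2$.
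\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Cut-Set Bound on Outerplanar Graphs}\label{S-outer}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $G$ be a graph with node set~$\cI$.
A {\sl weighted realization\/} of~$f$ on~$G$ consists of a finite state set~$V_e$ for each edge and local functions~$A_a$ such that
\[
   f(c)=\sum_{(v_e)\in\prod V_e}\ \prod_{a\in\cI}A_a\big(c_a,(v_e)_{e\ni a}\big).
\]
For the $n$-cycle this is a weighted trellis.
We write $fg$ for the tensor product of two functions, where at each node the two symbols are combined into one, and $f^m$ for the powers.
Thus $\one_\cC^m$ is the indicator function of the $m$-fold interleaved code.
Let $\delta(J)$ be the set of edges leaving~$J$.

\begin{theo}\label{T-outer}
Let $G$ be connected and outerplanar, let $\psi$ be a stabilizer state, and let $s_e\geq0$ be real numbers.
Then the following are equivalent.
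\\
(i) $\sum_{e\in\delta(J)}s_e\geq r(J)$ for all $J\subseteq\cI$.
\\
(ii) The powers $\psi^m$ have weighted realizations on~$G$ with $|V_e|\leq p^{ms_e+o(m)}$ for all~$e$.
\end{theo}

The proof requires some standard notions from the asymptotic theory of tensors.
A {\sl restriction\/} of~$f$ is obtained by applying a linear map to each factor $\C^{\Sigma_a}$.
For nonzero $f,g$ let $\nu_m(f,g)$ be the least number of restrictions of~$f^m$ whose sum is~$g^m$.
It is finite, since every product of functions of single nodes is a restriction of~$f^m$, and it is submultiplicative in~$m$.
Hence $\kappa(f,g)=\lim_m\frac1m\log\nu_m(f,g)$ exists.
We write $f\gtrsim g$ if $\kappa(f,g)=0$.

\begin{lemma}\label{L-rules}
The relation $\gtrsim$ is transitive and compatible with tensor products.
If $f^k\gtrsim g^k$ for some $k\geq1$, or if $fh\gtrsim gh$ for some $h\neq0$, then $f\gtrsim g$.
\end{lemma}

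\begin{proof}
Clearly $\kappa$ satisfies the triangle inequality, is subadditive under tensor products, and $\kappa(f^k,g^k)=k\kappa(f,g)$.
This leaves only the last case.
Iteration gives $f^kh\gtrsim g^kh\gtrsim g^k$.
If $h$ is a sum of $L$ products of functions of single nodes, then $k\kappa(f,g)\leq\kappa(f^k,f^kh)\leq\log L$ for all~$k$.
\end{proof}

Let $\Eq_{uv}$ and $\Eq_{uvw}$ be the indicator functions for equality of one symbol from~$\F_p$ at each of the named nodes.
The functions with a realization satisfying $|V_e|\leq p^{s_e}$, for integers~$s_e$, are exactly the restrictions of $\Eq^s:=\prod_e\Eq_e^{s_e}$.
Note that a factor $\Eq_{uw}$ can be spent on moving a symbol from~$u$ to~$w$.
In particular, $\Eq_{uv}$ is a restriction of $\Eq_{uw}\Eq_{wv}$.

The following lemma says that during the latter conversion the node~$w$ can pick up, at no cost, twice as many symbols shared by $u$ and~$v$.
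Its main ingredient~\eqref{e-sep} is the finite separation construction of \cite[Sec.~3]{OAI26}.
That construction is stated for three nodes, so we repeat the argument.

\begin{lemma}\label{L-copy}
Suppose the symbols of~$f$ at $u$ and at~$v$ each contain a component in $\F_p^\rho$, and $f$ vanishes unless these have a common value~$h$.
Let $f_+$ arise from~$f$ by placing a third copy of~$h$ at the node~$w$. Then
\[
   f^2\,\Eq_{uw}^\rho\Eq_{wv}^\rho\gtrsim f_+^2\,\Eq_{uv}^\rho.
\]
\end{lemma}

\begin{proof}
We first show
\begin{equation}\label{e-sep}
   f\,\Eq_{uvw}^\rho\gtrsim f_+\,\Eq_{uv}^\rho.
\end{equation}
Fix~$m$, put $M=p^{\rho m}$, and regard the shared value~$h$ of~$f^m$ as an integer in $\{0,\ldots,M-1\}$.
Introduce new symbols $x$ at~$u$, $y$ at~$v$ and $h'$ at~$w$ with the same range, and define
\[
   F_\eps=f^m\cdot[\,x-y=h-h'\,]\cdot\eps^{(h-h')^2},
\]
where the product is pointwise and the bracket is an indicator.
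The equation in the bracket holds if and only if it holds modulo~$2M$.
By Fourier expansion the bracket is thus a sum of $2M$ products of functions local to $u$, $v$ and~$w$.
On its support $(h-h')^2=(2hx-h^2)-2hy+h'^2$, which is a sum of local terms.
The factor $\Eq_{uvw}^{\rho m}$ supplies a common summation index with $M$ values.
So for $\eps\neq0$ the function $F_\eps$ is a sum of two restrictions of $(f\,\Eq_{uvw}^\rho)^m$.
Furthermore, $F_\eps$ is a polynomial in~$\eps$ of degree at most~$M^2$ with constant term $F_0=(f_+\Eq_{uv}^\rho)^m$.
By interpolation $F_0^k$ is a linear combination of $kM^2+1$ functions $F_\eps^k$ with $\eps\neq0$.
Hence $\nu_{km}\leq2^k(kM^2+1)$, which gives $\kappa\leq(\log2)/m$.
As $m$ was arbitrary, \eqref{e-sep} follows.

Next, $\Eq_{uvw}^{2m}$ is a sum of $p^{2m}$ products.
By Proposition~\ref{P-sum}(a) for $n=3$ it has a realization on the triangle with $p^{m+o(m)}$ states per edge.
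Cutting the state sets into pieces of size at most~$p^m$ shows $\Eq_{uw}\Eq_{wv}\Eq_{uv}\gtrsim\Eq_{uvw}^2$, a result of Strassen~\cite{St87}.
Together with~\eqref{e-sep} this yields $f^2\Eq_{uw}^\rho\Eq_{wv}^\rho\Eq_{uv}^\rho\gtrsim f_+^2\Eq_{uv}^{2\rho}$, and we cancel $\Eq_{uv}^\rho$ by Lemma~\ref{L-rules}.
\end{proof}

We can now remove the nodes of an outerplanar graph one by one.

\begin{prop}\label{P-elim}
Let $G$ be a triangulated polygon with nodes in their cyclic order, or a single edge.
Let $s_e\geq0$ be integers and $\psi$ a stabilizer state such that $\sum_{e\in\delta(J)}s_e\geq r(J)$ for every cyclic interval~$J$.
Then $\Eq^s\gtrsim\psi$.
\end{prop}

\begin{proof}
We use induction on the number of nodes.
For a single edge, $\psi$ is a matrix of rank at most $p^{s_e}$ and hence a restriction of~$\Eq^s$.
Otherwise let $w$ be a node of degree two, with predecessor~$u$ and successor~$v$.
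Then $uv$ is an edge, and $G-w$ is again of the given form.
We will use the standard fact that every symplectic change of basis in~$P_w$ is induced by a unitary operator on~$H_w$, which maps stabilizer states to stabilizer states.

\smallskip\noindent
1) {\sl Normalization.}
After a change of basis, $S_{\{w\}}$ merely fixes the values of some components of the symbol at~$w$.
We delete these components, so that $m:=m_w=r(\{w\})$.
Put $\alpha=s_{uw}$ and $\beta=s_{wv}$. Then $m\leq\alpha+\beta$.

Let $\mathcal J$ be the set of intervals that end at~$u$ and contain neither $v$ nor~$w$.
It is a chain under inclusion.
For $J\in\mathcal J$ let $e(J)$ be the sum of~$s_e$ over the edges of $G-w$ leaving~$J$.
The hypothesis gives
\begin{equation}\label{e-twocuts}
   r(J)\leq e(J)+\alpha,\qquad r(J\cup\{w\})\leq e(J)+\beta.
\end{equation}
Up to complements, these and $m\leq\alpha+\beta$ are the only conditions involving $\alpha$ or~$\beta$.
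Let $F_J=\{g_w\mid g\in S_{J\cup\{w\}}\}\subseteq P_w$. By~\eqref{e-r},
\begin{equation}\label{e-FJ}
   r(J\cup\{w\})=r(J)+m-\dim F_J.
\end{equation}
So the left sides in~\eqref{e-twocuts} differ by at most~$m$.
If $\alpha>\beta+m$ we may therefore lower $\alpha$ to $\beta+m$ without violating any condition, and similarly for~$\beta$.
Thus we may assume $|\alpha-\beta|\leq m$.

\smallskip\noindent
2) {\sl Distributing the symbol at~$w$.}
The spaces $F_J$ form a chain in the $2m$-dimensional space~$P_w$.
Refining it to a complete flag we find a subspace~$\Lambda$ of dimension $m+\alpha-\beta$ that is comparable with every~$F_J$.
Let $\rho$ be the dimension of the radical of~$\omega_w$ on~$\Lambda$.
After a symplectic change of basis the symbol at~$w$ has the form
\[
   (c',c'',h)\in\F_p^{k'}\times\F_p^{k''}\times\F_p^\rho,
\]
and $\Lambda$ consists of all $(x,z)$ with $x$ supported on the first block and $z$ supported on the first and third.
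We have $2k'+\rho=m+\alpha-\beta$ and $k'+k''+\rho=m$. Hence
\[
   t:=\alpha-k'=\beta-k''\qquad\text{satisfies}\qquad2t-\rho=\alpha+\beta-m\geq0.
\]
Let $\psi'$ be the function on $G-w$ that arises from~$\psi$ by handing $(c',h)$ to~$u$ and $(c'',h)$ to~$v$.
It vanishes unless the two copies of~$h$ agree.
Duplicating a component amounts to appending a zero symbol and applying an invertible linear map to the symbols, so $\psi'$ is a stabilizer state.
We claim that
\begin{equation}\label{e-step}
   \psi'\,\Eq_{uw}^\alpha\Eq_{wv}^\beta\gtrsim\psi\,\Eq_{uv}^t.
\end{equation}
By Lemma~\ref{L-rules} we may square both sides.
Moving $c'$ and $c''$ back to~$w$ in both factors~$\psi'$ leaves $\Eq_{uw}^{2t}\Eq_{wv}^{2t}$.
With $\rho$ of these $2t$ pairs Lemma~\ref{L-copy} places $h$ at~$w$ in both factors and returns $\Eq_{uv}^\rho$.
The other pairs restrict to $\Eq_{uv}^{2t-\rho}$.
Summing out the copies of~$h$ at $u$ and~$v$ proves~\eqref{e-step}.

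\smallskip\noindent
3) {\sl The new cut conditions.}
Let $s'$ be the restriction of~$s$ to $G-w$, with $s_{uv}$ increased by~$t$.
We verify the hypothesis for $s'$ and the rank function $r'$ of~$\psi'$.
For an interval containing neither $u$ nor~$v$, both sides are unchanged.
Up to complements there remain the intervals $J\in\mathcal J$.
If $g\in S_{J\cup\{w\}}$ and $g_w\in\Lambda$, then $W_w(g_w)$ can be applied to the components $(c',h)$ now held by~$u$.
Thus $g$ yields an element of the stabilizer of~$\psi'$ that is supported in~$J$.
These elements form a space of dimension $\dim S_J+\dim(F_J\cap\Lambda)$, and so
\[
   r'(J)\leq r(J)+k'+\rho-\dim(F_J\cap\Lambda).
\]
If $\Lambda\subseteq F_J$, the right side is $r(J)-k'$.
If $F_J\subseteq\Lambda$, it is $r(J\cup\{w\})-k''$ by~\eqref{e-FJ}.
In both cases \eqref{e-twocuts} gives $r'(J)\leq e(J)+t$, as required.

By induction $\Eq^{s'}\gtrsim\psi'$.
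With~\eqref{e-step} we obtain $\Eq^s\Eq_{uv}^t=\Eq^{s'}\Eq_{uw}^\alpha\Eq_{wv}^\beta\gtrsim\psi\,\Eq_{uv}^t$, and Lemma~\ref{L-rules} allows us to cancel $\Eq_{uv}^t$.
\end{proof}

\noindent{\sc Proof of Theorem~\ref{T-outer}:}
(ii)~$\Rightarrow$~(i) follows from the rank bound $p^{mr(J)}\leq\prod_{e\in\delta(J)}|V_e|$.
\\
(i)~$\Rightarrow$~(ii)
Extend $G$ to a triangulated polygon by edges with $s_e=0$.
For fixed~$k$ apply Proposition~\ref{P-elim} to $\psi^k$ and the integers $\lceil ks_e\rceil$.
It shows that $\psi^{kj}$ is a sum of $p^{o(j)}$ functions realized on~$G$ with $|V_e|=p^{j\lceil ks_e\rceil}$.
Since $G$ is connected, the sum is realized by adding the summation index to every state.
Moreover, $\psi^m$ is a restriction of $\psi^{kj}$ for $j=\lceil m/k\rceil$.
Hence $\psi^m$ has realizations with $|V_e|\leq p^{m(s_e+2/k)}$ for all large~$m$.
Letting $k$ grow slowly with~$m$ gives~(ii).
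\hfill$\Box$

\section*{Some Open Problems}
\begin{itemize}
\item[--] Does Theorem~\ref{T-outer} extend to planar graphs in which all symbols are attached to the outer face?
This would be the full analogue of the Okamura/Seymour theorem.
Our elimination step needs a node with only two neighbors, and we do not know the answer even for wheels.
\item[--] Theorem~\ref{T-main} applies to each individual code, whereas Theorem~\ref{T-outer} concerns large powers.
Is there an explicit bound for individual codes on outerplanar graphs?
\item[--] The trellises of Proposition~\ref{P-sum} have few vertices but may have many edges.
Can a square-root saving be obtained for the number of edges of nonzero weight as well?
\item[--] Do Theorems~\ref{T-main} and~\ref{T-outer} hold for group codes, and for stabilizer states over arbitrary finite abelian groups?
\end{itemize}

\end{document}
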